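\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{-1,1\}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\agr}{agr}

\begin{document}

\title[Computation and locality in potential games]{Computation and
  locality in graphical potential games}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  In an $n$-player graphical potential game with bounded degrees,
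  strategy sets and integer payoffs, a pure Nash equilibrium can be
  computed in linear time. It can also be computed by players who see
  the graph only up to a polylogarithmic distance. We show that under
  the gap exponential time hypothesis these two properties cannot be
  combined. Already in the anti-coordination game, whose equilibria
  are the locally optimal cuts, polynomial-time players cannot reach
  an equilibrium in $T=o(n/\log n)$ rounds. In the worst case they
  leave $\Omega(n/T)$ players who are not best responding, so
  best-response dynamics is optimal up to a constant factor.

  The bound holds on graphs with an arbitrarily small exponential
  growth rate. On graphs of subexponential growth we give simple
  dynamics that reach an equilibrium in fewer rounds than any given
  power of $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A main reason to believe in the pure equilibria of a potential game is
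that the players can find them on their own, by taking turns at
improving their payoffs~\cite{MS}. When the game is played on a large
network, this is convincing only if the process does not slow down too
much as the network grows. Babichenko and Tamuz~\cite{BT} studied
graphical potential games from this point of view. With bounded
degrees and bounded integer payoffs, every better-response path has
length $O(n)$, and they proved that on graphs of slow growth each
single player moves a bounded number of times.

A player who moves only a few times may still wait very long for her
last move, because a chain of improvements can cross the network one
edge at a time. One would like to know whether this delay is
unavoidable, or whether more sophisticated players could do better.
Balliu et al.~\cite{Balliu} recently showed that a lack of
\emph{information} is no obstacle: on any graph of bounded degree,
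players who communicate with their neighbors can agree on an
equilibrium in a polylogarithmic number of rounds. Their model places
no limit on what a player may compute. Since the whole problem is
solvable in linear time, it is natural to expect that this is only a
convenience.

We show that it is essential. Our results are the following.
\begin{enumerate}
\item Assume the gap exponential time hypothesis (Gap-ETH), and let
  $T=o(n/\log n)$. For any dynamics in which players communicate along
  edges and compute in polynomial time, there are graphs of bounded
  degree on which $\Omega(n/T)$ players are not best responding after
  $T$ rounds (Theorem~\ref{thm:main}). The game is the unweighted
  anti-coordination game. The players may have names, memory and
  common randomness, and may even run in time $2^{o(n/T)}$. Plain
  best-response dynamics leaves $O(n/T)$ such players, so the bound is
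  tight.

\item The graphs in this lower bound can have an arbitrarily small
  exponential growth rate. On graphs of subexponential growth the
  bound fails: for every $\xi>0$, dynamics in which groups of bounded
  size move together reach an exact equilibrium in $O(n^\xi)$ rounds
  (Theorem~\ref{thm:fast} and Corollary~\ref{cor:subexp}).
\end{enumerate}

Thus the number of rounds needed to find a locally optimal cut is
polylogarithmic for unrestricted players and nearly linear for
efficient ones. The first result is conditional and the second is
not. Some complexity assumption is needed for the first, since its
conclusion implies $\mathrm{P}\neq\mathrm{NP}$
(Remark~\ref{rem:pnp}). We do not know whether
$\mathrm{NP}\not\subseteq\mathrm{BPP}$ would suffice for a polynomial
lower bound, and our bound on the degree is a large unspecified
constant.

The proof builds a long chain of copies of a hard optimization
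problem, whose solution is written at one end. The payoffs are chosen
so that in \emph{every} equilibrium the solution has spread to the
other end. Players there who cannot see far enough must solve the
problem themselves.

\subsection{Related Literature.}

The classical hardness results for potential games use exponentially
large payoffs, as in Sch\"affer and Yannakakis~\cite{SY} and
Fabrikant, Papadimitriou and Talwar~\cite{FPT}. The communication
bounds of Hart and Mansour~\cite{HM}, and for potential games of
Babichenko, Dobzinski and Nisan~\cite{BDN}, use very large payoff
tables. The games considered here are easy for a central planner.

The closest work is that of Balliu et al.~\cite{Balliu}, in the LOCAL
model of Linial~\cite{Linial}. For locally optimal cuts in graphs of
maximum degree $\Delta$ they prove an upper bound of
$O(\Delta^2\log^6 n)$ randomized rounds and a lower bound of
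$\Omega(\min\{\Delta,\sqrt n\})$. For bounded $\Delta$, lower bounds of
$\Omega(\log n)$ deterministic and $\Omega(\log\log n)$ randomized
rounds were proved in~\cite{BHLOS}. Chang and Dolatabadi~\cite{CD}
find in $O(\log^2 n)$ rounds a cut that contains almost a quarter of
the edges of every vertex. Theorem~\ref{thm:main} implies that for
efficient players this fraction cannot be brought arbitrarily close to
one half. Conley and Tamuz~\cite{CT} use subexponential growth to
construct Borel equilibria of the same game on infinite graphs.

Aldema Tshuva and Oshman~\cite{AO} showed, for decision problems
designed for the purpose, that being both local and efficient can be
harder than being each separately. We know of no earlier separation of
this kind for a previously studied locally checkable problem.

Several of our tools are borrowed. Lemma~\ref{lem:peak} combines the
isolation lemma~\cite{MVV}, with the proof of Ta-Shma~\cite{TaShma},
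and the expander codes of Sipser and Spielman~\cite{SS}. A solution
that spreads from a seed along a chain is familiar from spatially
coupled codes~\cite{KRU}; here it has to spread in all equilibria, and
not only under one algorithm. The appendix passes through quadratic
programs, in the spirit of Fearnley et al.~\cite{FGHS}, and uses the
observation of~\cite{Balliu} that players with the same odd
neighborhood must agree. The dynamics of Section~\ref{sec:fast} take
from~\cite{Balliu} the idea of optimizing inside random clusters while
gradually raising the gain that is required of a move.

\section{Example.}
\label{sec:example}

We first explain the mechanism informally, in a game whose degrees and
payoffs are unbounded.

Suppose that exactly one string $o\in\cube^N$ is \emph{valid}, and
that $o$ is easy to recognize but hard to find. Arrange the players in
a long sequence of layers of $N$ players each. Every player chooses a
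sign, so layer $j$ chooses a string $y_j$. Layer $0$ is fixed at
$y_0=o$. Each valid layer adds to the potential the number of
coordinates in which it agrees with the next layer, and an invalid
layer adds nothing.

Consider the first layer that differs from $o$. A player in it who
holds a wrong sign gains a unit by correcting it, since the previous
layer is valid. She loses nothing on the side of the next layer, since
her own layer is invalid. Hence in equilibrium all layers play
$o$. Best-response dynamics gets there slowly, one layer after
another. Players with unlimited computing power get there at once, by
searching for $o$. Efficient players who are far from layer $0$ have to
wait.

Here a single player can switch a whole layer between valid and
invalid. With bounded degrees and payoffs, validity can only be
estimated and has to change gradually. This creates room for equilibria
in which small errors accumulate along the chain, or in which some layer
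is stuck at being half valid. Most of the proof is devoted to
excluding these.

\section{Definitions.}

\subsection{Games.}
The players are the vertices $1,\ldots,n$ of a simple graph $G$, and
each has a finite set of strategies. In a \emph{graphical potential
  game} the utility of a player depends only on her own strategy and
those of her neighbors, and there is a function $\Phi$ of the strategy
profile such that any unilateral deviation changes $\Phi$ and the
deviator's utility by the same amount. The game is \emph{integral} if
$\Phi$ is integer valued, and \emph{$M$-Lipschitz} if no unilateral
deviation changes $\Phi$ by more than $M$. A player is \emph{unhappy}
if she has a strictly better response, and \emph{happy} otherwise.

In the \emph{anti-coordination game} on $G$ the strategies are $\pm1$,
and a player's utility is the number of her neighbors who choose the
other sign. The potential is the size of the cut. If the maximum degree
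is $\Delta$, then this game is integral and $\Delta$-Lipschitz.

As in~\cite{BT}, the \emph{growth} of $G$ is bounded by $f(r)$ if every
vertex has at most $f(r)$ vertices at distance $r$, for all $r$.

\subsection{Local procedures.}
Throughout, $T=T(n)$ is a nondecreasing sequence of positive integers
that is computable in time polynomial in $n$.

\begin{definition}
  A \emph{local procedure} of radius $T$ is an algorithm that receives
  $n$, a player $v$, the ball of radius $T(n)$ around $v$ with its names
  and payoffs, and access to a random string common to all players. It
  outputs a strategy for $v$. Its \emph{running time} is the worst-case
  time of one such evaluation, as a function of $n$.
\end{definition}

Consider any dynamics that lasts fewer than $T$ rounds, where in each
round every player computes for a time polynomial in $n$ and exchanges
messages with her neighbors. It defines a polynomial-time local
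procedure of radius $T$, since the final strategy of $v$ can be found
by simulating the players in her ball.

\subsection{The gap exponential time hypothesis.}
We use the randomized form of the hypothesis of Dinur~\cite{Dinur} and
of Manurangsi and Raghavendra~\cite{MR}.

\begin{definition}
  \label{def:gap}
  \emph{Gap-ETH} asserts that there are constants $\alpha,\eps>0$ and
  $d$ for which no bounded-error randomized algorithm solves the
  following problem in time $O(2^{\alpha N})$. The input is a 3CNF
  formula on $N$ variables, each occurring in at most $d$ clauses. The
  task is to distinguish satisfiable formulas from those in which every
  assignment violates more than $\eps N$ clauses.
\end{definition}

The hypothesis is often stated for formulas with $O(N)$ clauses. The
bound on the occurrences then follows from the linear-size reduction of
Papadimitriou and Yannakakis~\cite{PY}.

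\section{Optimality of best-response dynamics.}

Our benchmark is the following parallel best-response dynamics. All
players start at $1$. In each round they draw random priorities, and an
unhappy player switches if her priority exceeds those of all her
neighbors.

\begin{claim}
  \label{clm:br}
  Consider the anti-coordination game on a graph of maximum degree
  $\Delta$. If best-response dynamics is stopped at a uniformly random
  time in $\{0,\ldots,T-1\}$, then the expected number of unhappy
  players is at most $\Delta^2n/T$.
\end{claim}

Indeed, an unhappy player switches with probability at least
$1/(\Delta+1)$. Every switch enlarges the cut, so there are at most
$\Delta n/2$ switches in total.

Our main theorem states that no efficient procedure improves on this by
more than a constant factor.

\begin{theorem}
  \label{thm:main}
  Assume Gap-ETH. For every $\gamma>1$ there are constants
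  $\Delta,C,c>0$ with the following property. Let $T=o(n/\log n)$, and
  consider any local procedure for the anti-coordination game with
  radius $T$ and running time $2^{o(n/T)}$. Then for infinitely many $n$
  there is a graph with $n$ vertices, degrees at most $\Delta$ and growth
  bounded by $C\gamma^r$, on which the procedure leaves at least $cn/T$
  unhappy players with probability at least $1-1/n$.
\end{theorem}

When $T=o(n/\log n)$, every polynomial in $n$ is $2^{o(n/T)}$. This
gives the following consequence.

\begin{corollary}
  Assume Gap-ETH. There is a constant $\Delta$ such that no dynamics
  with polynomial-time players finds a locally optimal cut in all graphs
  of maximum degree $\Delta$ within $o(n/\log n)$ rounds, even with
  probability $2/n$.
\end{corollary}

The theorem is proved in Section~\ref{sec:proof}, after three
preparatory steps. In this section, constants may depend on
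$\alpha,\eps,d$ and $\gamma$ but on nothing else, ``bounded'' means
bounded by a constant, and $N$ is sufficiently large.

\subsection{Hiding an assignment.}

Given $o\in\cube^N$ and $y\in[-1,1]^N$, let $y^i$ be $y$ with its $i$th
coordinate replaced by $o_i$. For a function $F$ write
\begin{align*}
  e(y)=\frac1{2N}\sum_{i=1}^N|y_i-o_i|,
  \qquad
  \partial F(y)=\sum_{i=1}^N\big[F(y^i)-F(y)\big].
\end{align*}
For $y\in\cube^N$, the number $e(y)$ is the fraction of wrong
coordinates, and $\partial F(y)$ is the sum of the gains from
correcting each of them alone.

\begin{definition}
  Fix an integer $q$, numbers $\kappa,\delta\in(0,1)$ and a finite set
  $\Lambda\subset[\frac12,1]$. A \emph{score} is a function
  $P=\frac1N\sum_{k=1}^Ng_k$, where each $g_k\colon\cube^N\to\Lambda$
  reads at most $q$ coordinates, and each coordinate is read by at most
  $q$ of the $g_k$. It is \emph{peaked at $o$} if for all $y\in\cube^N$
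  \begin{align}
    P(o)-P(y)&\geq\kappa\,e(y),\label{eq:gap}\\
    \partial P(y)&\geq\kappa\,e(y)
    \quad\text{whenever }e(y)\leq\delta.\label{eq:basin}
  \end{align}
\end{definition}

\begin{lemma}
  \label{lem:peak}
  There are constants $q,\kappa,\delta,\Lambda$ and a randomized
  polynomial-time algorithm that maps a formula as in
  Definition~\ref{def:gap} to a score $P$, such that the following
  holds. If the formula is satisfiable, then with probability at least
  $2^{-\alpha N/2}$ the score is peaked at an assignment that violates at
  most $\eps N/2$ clauses.
\end{lemma}

\begin{proof}
  Let $\viol(y)$ be the number of clauses violated by $y$. Choose an
  integer $W$ with $(2W-1)/(2W+1)\geq2^{-\alpha/4}$, and let
  $K=\lceil4W/\eps\rceil$. Draw $h$ uniformly from $\{-W,\ldots,W\}^N$
  and set
  \begin{align*}
    F_h(y)=\langle h,y\rangle-K\viol(y).
  \end{align*}
  Call $h$ \emph{good} if there is an $o$ such that
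  $F_h(o)-F_h(y)\geq2Ne(y)$ for all $y$.

  Take any $h'\in\{-W+1,\ldots,W-1\}^N$ and a maximizer $o$ of
  $F_{h'}$. Since $\langle o,o-y\rangle=2Ne(y)$, the vector $h'+o$ is
  good, and $o$ is the unique maximizer of $F_{h'+o}$. Hence $h'+o$
  determines $o$, and therefore $h'$. There are thus at least $(2W-1)^N$
  good vectors, and $h$ is good with probability at least
  $2^{-\alpha N/4}$. In that case, comparing $o$ with a satisfying
  assignment gives $K\viol(o)\leq2WN$, so that $\viol(o)\leq\eps N/2$.

  To obtain~\eqref{eq:basin} we add parity checks. The lossless expanders
  of Capalbo et al.~\cite{CRVW} provide constants $k_0\geq1$ and
  $\delta>0$, and in polynomial time a family of at most $\alpha N/4$
  sets of coordinates, called checks, with two properties. Each
  coordinate lies in at most $k_0$ checks, and each set $S$ of at most
  $\delta N$ coordinates meets at least $\frac78k_0|S|$ checks. We may
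  assume that the checks have bounded size: start with at most
  $\alpha N/8$ checks and split the large ones, which preserves both
  properties.

  Assign a random sign to every check, and let $Z(y)$ be the number of
  checks on which the product of the coordinates of $y$ differs from the
  assigned sign. Given a good $h$, we have $Z(o)=0$ with probability at
  least $2^{-\alpha N/4}$. Suppose that this happens, and that $y$
  differs from $o$ on a set $S$ with $|S|\leq\delta N$. There are at most
  $k_0|S|$ incidences between $S$ and the checks, so at least
  $\frac34k_0|S|$ checks meet $S$ exactly once. Each of these contributes
  $-1$ to $\partial Z(y)$. Each of the at most $\frac14k_0|S|$ other
  incidences contributes at most $1$. Hence $\partial Z(y)\leq-|S|/2$.

  Let $F=F_h-2(2W+Kd+2)Z$. One coordinate changes $F_h$ by at most
  $2W+Kd$, so $\partial F(y)\geq2Ne(y)$ whenever $e(y)\leq\delta$. Also
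  $F(o)-F(y)\geq2Ne(y)$ for all $y$, since $Z(y)\geq0=Z(o)$.

  Finally, assign each clause and each check to one of its
  coordinates. This writes $F=\sum_{k=1}^NF^{(k)}$, where each $F^{(k)}$
  reads boundedly many coordinates, each coordinate is read boundedly
  many times, and the values of $F^{(k)}$ are integers of absolute value
  at most a constant $A$. The functions $g_k=\frac34+F^{(k)}/(4A)$ define
  the required score, with $\kappa=1/(2A)$.
\end{proof}

\subsection{Propagating the assignment.}

Let $\agr(y,w)$ be the fraction of coordinates on which $y$ and $w$
agree. We replace the notion of validity in Section~\ref{sec:example}
by a large constant power of the score, and let consecutive layers
interact through
\begin{align*}
  H(y,w)=P(y)^s\,\big(1+\agr(y,w)\big).
\end{align*}
The next lemma says that a layer $y$ that follows a nearly correct
layer $u$ is pushed toward $o$, whatever the next layer $w$ does. The
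push persists even when $y$ is already somewhat better than $u$. This is
what prevents errors from accumulating.

\begin{lemma}
  \label{lem:drift}
  There are constants $s\in\mathbb N$, $c_0>0$ and
  $0<\eta\leq\eps/(4d)$ such that the following holds. Let $P$ be peaked
  at $o$, and let $u,y,w\in\cube^N$ satisfy $e(u)\leq2\eta$ and
  $e(y)\geq\eta/2$. Then
  \begin{align*}
    \partial_y\big[H(u,y)+H(y,w)\big]\geq3c_0,
  \end{align*}
  where $\partial_y$ is the operator $\partial$ applied in the variable
  $y$.
\end{lemma}

\begin{proof}
  Let $\eta=1/(10qs)$, and take $s$ so large that
  \begin{align*}
    s\kappa\geq5,\qquad
    \eta\leq\min\Big\{\frac\delta8,\frac{\eps}{4d}\Big\},\qquad
    2(2sq+1)(1-\kappa\delta)^{s-1}\leq\frac\delta8.
  \end{align*}
  Write $p=P(o)\in[\frac12,1]$ and $e=e(y)$. One coordinate changes $P$
  by at most $q/(2N)$, so $p(1-q\,e(z))\leq P(z)\leq p$ for every
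  $z$. By Bernoulli's inequality,
  \begin{align}
    \label{eq:half}
    p^s/2\leq P(z)^s\leq p^s\qquad\text{whenever }e(z)\leq5\eta.
  \end{align}

  Let $X=\partial_yH(u,y)$. Correcting a wrong coordinate of $y$ raises
  $\agr(u,y)$ by $1/N$ if $u$ is correct there, and lowers it by $1/N$
  otherwise. Hence
  \begin{align*}
    X\geq P(u)^s\max\{-e,\;e-4\eta\}.
  \end{align*}
  Each correction changes $P(y)$ and $\agr(y,w)$ by $O(1/N)$. Taylor's
  formula therefore gives $\partial_yH(y,w)=Y+O(1/N)$, where
  \begin{align*}
    Y=sP(y)^{s-1}\big(1+\agr(y,w)\big)\,\partial P(y)
    +P(y)^s\,\partial_y\agr(y,w).
  \end{align*}
  Note that $|\partial_y\agr(y,w)|\leq e$. By~\eqref{eq:basin}, if
  $e\leq\delta$ then
  \begin{align*}
    Y\geq P(y)^s(s\kappa-1)e\geq4P(y)^se.
  \end{align*}
  We distinguish three cases.

  If $\eta/2\leq e\leq5\eta$, then~\eqref{eq:half} gives $Y\geq2p^se$ and
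  $X\geq-p^se$.

  If $5\eta<e\leq\delta$, then $Y\geq0$ and $X\geq p^s\eta/2$.

  If $e>\delta$, then $X\geq p^s\delta/4$. In this case
  $P(y)\leq p(1-\kappa\delta)$ by~\eqref{eq:gap}. Since
  $|\partial P(y)|\leq q$ and $p\geq\frac12$,
  \begin{align*}
    |Y|\leq(2sq+1)P(y)^{s-1}\leq p^s\delta/8.
  \end{align*}

  In every case $X+Y\geq p^s\eta/2\geq2^{-s}\eta/2$. For large $N$ the
  lemma follows with $c_0=2^{-s}\eta/8$.
\end{proof}

We next make the interaction sparse. It will be useful to let the
variables take fractional values.

\begin{definition}
  A \emph{bounded system} is a function $\Phi$ of variables
  $x_v\in[-1,1]$, given as a sum of \emph{terms}. Each term is a
  polynomial from a fixed finite list, applied to distinct variables, and
  each variable occurs in a bounded number of terms. The \emph{factor
    graph} joins each term to its variables. The \emph{regret} of $v$ at
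  $x$ is
  \begin{align*}
    \max_{\sigma=\pm1}\;\frac{\partial\Phi}{\partial x_v}(x)\,(\sigma-x_v).
  \end{align*}
\end{definition}

Regrets are nonnegative and bounded. If $\Phi$ is multilinear, then $x$
is a mixed profile of a potential game with two strategies per player,
and the regret is the gain from a best response.

\begin{proposition}
  \label{prop:chain}
  There are a constant $c_1>0$ and a randomized polynomial-time algorithm
  that maps a score $P$ to a bounded system $f$ on
  $[-1,1]^N\times[-1,1]^N$, such that the following holds with
  probability at least $1/2$ if $P$ is peaked at $o$. For any $L\geq1$
  consider the system
  \begin{align}
    \label{eq:chain}
    \Phi_o(x_1,\ldots,x_{L+1})=f(o,x_1)+\sum_{j=1}^Lf(x_j,x_{j+1}).
  \end{align}
  At every point with $e(x_L)>\eta$, at least $c_1N$ variables have
  regret greater than $1/4$.
\end{proposition}

\begin{proof}
  For $\omega=(k_1,\ldots,k_s,i)\in\{1,\ldots,N\}^{s+1}$ let
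  \begin{align*}
    H_\omega(y,w)=g_{k_1}(y)\cdots g_{k_s}(y)\,
    \big(1+\mathbf 1\{y_i=w_i\}\big).
  \end{align*}
  The average of $H_\omega$ over all $\omega$ is $H$. The \emph{support}
  of $\omega$ consists of $i$ and the coordinates read by
  $g_{k_1},\ldots,g_{k_s}$. It has at most $sq+1$ elements, so
  $\partial_y[H_\omega(u,y)+H_\omega(y,w)]$ has absolute value at most
  $b=2(sq+2)$.

  Draw $m=C_0N$ tuples $\omega$ independently and uniformly, where
  $C_0\geq1/c_0$ is a large integer. Apply Lemma~\ref{lem:drift},
  Hoeffding's inequality and a union bound over at most $8^N$
  triples. With probability at least $3/4$, the sample average of
  $\partial_y[H_\omega(u,y)+H_\omega(y,w)]$ is at least $2c_0$ for every
  triple $u,y,w$ as in that lemma.

  A given coordinate lies in a random support with probability at most
  $(sq+1)/N$. So the support of a sampled tuple meets, in expectation, at
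  most $(sq+1)^2C_0$ of the other supports. Discard every tuple whose
  support meets more than $D$ others. If the constant $D$ is large enough,
  then by Markov's inequality, with probability at least $3/4$ we discard
  at most $c_0m/b$ tuples. Let $f$ be the sum of the remaining
  $H_\omega$, each extended multilinearly. This is a bounded system, and
  its construction does not use $o$. With probability at least $1/2$, for
  all $u,y,w\in\cube^N$ with $e(u)\leq2\eta$ and $e(y)\geq\eta/2$,
  \begin{align}
    \label{eq:sparse}
    \partial_y\big[f(u,y)+f(y,w)\big]\geq c_0m\geq N.
  \end{align}

  Assume that this holds and that $e(x_L)>\eta$. Put $x_0=o$. There is a
  $j\in\{1,\ldots,L\}$ with $e(x_{j-1})\leq\eta<e(x_j)$. Let $u,y,w$ be
  random sign vectors, with all coordinates independent, whose means are
  $x_{j-1},x_j,x_{j+1}$. By multilinearity,
  \begin{align*}
    \sum_{i=1}^N\frac{\partial\Phi_o}{\partial x_{j,i}}(x)\,(o_i-x_{j,i})
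    =\E\,\partial_y\big[f(u,y)+f(y,w)\big].
  \end{align*}
  By Hoeffding's inequality, \eqref{eq:sparse} applies with probability
  $1-o(1)$. The quantity inside the expectation is always $O(N)$ in
  absolute value. So the regrets in layer $j$ sum to at least
  $N/2$. Since they are bounded, a constant fraction of them exceed $1/4$.
\end{proof}

In~\eqref{eq:chain} we regard each term of $f(o,x_1)$ as a polynomial in
a single variable $x_{1,i}$. These polynomials depend on $o$, but the
factor graph does not.

\subsection{Passing to the anti-coordination game.}

The last step is a general local simulation. It is proved in
Appendix~\ref{sec:simulation}.

\begin{proposition}
  \label{prop:sim}
  Fix a finite list of polynomials, a bound on the number of occurrences
  of a variable, and $\gamma>1$. There is a polynomial-time algorithm that
  maps each bounded system to a graph of bounded degree, with growth
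  bounded by $C\gamma^r$ for a constant $C$. Its vertices are divided into
  \emph{pieces} of equal, bounded size, one for each variable and each
  term, so that the following hold.
  \begin{enumerate}[\upshape(i)]
  \item An edge between different pieces joins the piece of a term to the
    piece of one of its variables.
  \item Replacing the polynomial of a term by another one from the list
    changes only edges inside the piece of that term.
  \item Every profile of the anti-coordination game determines a point
    $x$, where $x_v$ is a fixed function of the strategies in the piece of
    $v$. If $v$ has regret greater than $1/4$ at $x$, then there is an
    unhappy player in a piece at distance at most $3$ from $v$ in the
    factor graph.
  \end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{sec:proof}

Let $G_o$ be the graph that Proposition~\ref{prop:sim} assigns to the
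system~\eqref{eq:chain} with $L=T+1$. This fixes $\Delta$ and $C$. The
graph has at most $C_1NT$ vertices, for a constant $C_1$. Suppose that
the conclusion of Proposition~\ref{prop:chain} holds. In
property~(iii), one unhappy player can account for only boundedly many
variables. Hence there is a constant $c_2>0$ such that
\begin{align}
  \label{eq:decode}
  \text{if fewer than $c_2N$ players are unhappy, then }e(x_L)\leq\eta.
\end{align}
Let $c=c_2/(2C_1)$.

Suppose that some procedure violates the theorem. Then for all large
$n$ and all graphs as in the theorem, it leaves fewer than $cn/T$
unhappy players with probability greater than $1/n$. We use it to
refute Gap-ETH.

Given a formula on $N$ variables, find the least $n$ with
$n/T(n)\geq C_1N$. Since $T$ is nondecreasing, $n/T(n)\leq2C_1N$. Thus
both $n$ and the running time of the procedure are $2^{o(N)}$, and
$cn/T\leq c_2N$. We add isolated vertices to $G_o$ so that it has
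exactly $n$ vertices.

By~(ii), only the pieces of the terms of $f(o,x_1)$ depend on
$o$. By~(i), they are at distance at least $2L-1>T$ from the pieces of
the variables of layer $L$. So the balls of radius $T$ around the players
of layer $L$ do not depend on $o$, and can be constructed without knowing
it. We can therefore perform the following trial in time $2^{o(N)}$.
\begin{enumerate}
\item Generate $P$ by Lemma~\ref{lem:peak}, and $f$ by
  Proposition~\ref{prop:chain}.
\item Run the procedure, with one common random string, for all the
  players in the pieces of the variables of layer $L$.
\item Read $x_L$ from their strategies, round each coordinate to a nearest
  sign, and accept if the resulting assignment violates at most $\eps N$
  clauses.
\end{enumerate}

If every assignment violates more than $\eps N$ clauses, then no trial
accepts. Suppose that the formula is satisfiable. With probability at
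least $\frac12\cdot2^{-\alpha N/2}$, the score is peaked at some $o$ with
$\viol(o)\leq\eps N/2$, and~\eqref{eq:decode} holds. The strategies
computed in the second step are those that the procedure would output on
$G_o$. Hence $e(x_L)\leq\eta$ with conditional probability greater than
$1/n$. In that case the rounded assignment differs from $o$ in at most
$2\eta N$ coordinates, and violates at most
$\eps N/2+2d\eta N\leq\eps N$ clauses.

Repeating the trial $O(n2^{\alpha N/2})$ times solves the problem of
Definition~\ref{def:gap} with bounded error in time
$2^{\alpha N/2+o(N)}$. This contradicts Gap-ETH, and proves
Theorem~\ref{thm:main}.

\section{Fast dynamics on slowly growing graphs.}
\label{sec:fast}

In Theorem~\ref{thm:main} the degree, and with it the Lipschitz
constant, may increase as $\gamma$ approaches $1$. We now show that it
must. The growth condition below has the same form as the one
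under which Babichenko and Tamuz bound the number of moves of a
player.

\begin{theorem}
  \label{thm:fast}
  Fix positive integers $J$ and $M$, a constant $C$, and a bound on the
  number of strategies. Consider integral $M$-Lipschitz graphical
  potential games on graphs whose growth is bounded by
  \begin{align*}
    C\Big(1+\frac1{6JM}\Big)^r.
  \end{align*}
  There is a polynomial-time local procedure of radius $O(n^{2/J})$ that
  finds a pure Nash equilibrium of every such game with probability at
  least $1-1/n$.
\end{theorem}

Since $J$ is arbitrary, we obtain the following.

\begin{corollary}
  \label{cor:subexp}
  Fix $M$, a bound on the number of strategies, and a subexponential
  bound on the growth. For every $\xi>0$, polynomial-time players can
  reach a pure Nash equilibrium of every integral $M$-Lipschitz graphical
  potential game in $O(n^\xi)$ rounds, with probability at least $1-1/n$.
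\end{corollary}

The procedure uses random partitions of the players into cells. Call a
player \emph{active} if all her neighbors are in her cell. Let
$\theta=1/(6JM)$.

\begin{lemma}
  \label{lem:cells}
  For a large enough constant $R$, there is a random partition into cells
  of diameter at most $2R$ in $G$, computable within distance $R$, in
  which each player is inactive with probability at most $3\theta$.
\end{lemma}

\begin{proof}
  Let the $s_u$ be independent exponential variables of rate $\theta$, and
  assign each player $v$ to the $u$ that maximizes
  $s_u-\dist(u,v)$. Miller, Peng and Xu~\cite{MPX} show that the two
  largest of these numbers differ by more than $2$ with probability at
  least $e^{-2\theta}>1-2\theta$. On this event $v$ is active.

  Now replace $s_u$ by $\min\{s_u,R\}$, breaking ties by $s_u$. Each player
  is then assigned to a vertex within distance $R$. The assignment of $v$
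  or of a neighbor of $v$ changes only if some $u$ has $s_u>R$ and
  $s_u\geq\dist(u,v)-1$. This has probability at most
  $\sum_rC(1+\theta)^re^{-\theta\max\{R,r-1\}}$, which is less than
  $\theta$ for large $R$. As the inequalities are strict, finite
  precision suffices for the $s_u$.
\end{proof}

Let $|a-b|$ be the number of players on which the profiles $a$ and $b$
differ, and for $\mu\geq0$ define
\begin{align*}
  I_\mu(a)=\max_b\big[\Phi(b)-\Phi(a)-\mu|a-b|\big]\geq0.
\end{align*}
This is the largest net gain in potential that a coalition can achieve if
each of its members pays a fee of $\mu$ for moving.

A \emph{step with fee $\mu$} from $a$ draws a fresh partition. In each
cell, the active players then choose a joint deviation that maximizes the
gain in potential minus the fees. The potential is a sum of functions of
cliques~\cite[Theorem~4.1]{BT}, and no clique contains active players from
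two cells. Therefore the gains of the cells add up, and the new profile
$a'$ maximizes $\Phi(a')-\mu|a-a'|$ among the profiles that agree with $a$
on the inactive players.

An \emph{epoch with fee $\mu$} consists of $\tau$ such steps, where
$\tau$ is drawn uniformly from $\{0,\ldots,t-1\}$ using the common
randomness.

\begin{lemma}
  \label{lem:epoch}
  If an epoch with fee $\mu$ leads from $a$ to $a^*$, then
  \begin{align*}
    \E\,I_{\mu+1/(2J)}(a^*)\leq I_\mu(a)/t.
  \end{align*}
\end{lemma}

\begin{proof}
  Let $\mu'=\mu+1/(2J)=\mu+3\theta M$. Let $a=a_0,a_1,\ldots,a_t$ be the
  profiles along $t$ steps, and let
  \begin{align*}
    \Gamma_k=\Phi(a_{k+1})-\Phi(a_k)-\mu|a_k-a_{k+1}|.
  \end{align*}
  By the triangle inequality, $\sum_{k<t}\Gamma_k\leq I_\mu(a)$.

  Given $a_k$, let $b$ attain the maximum in $I_{\mu'}(a_k)$. Let $b'$ agree
  with $b$ on the active players and with $a_k$ on the others. Then
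  $\E|b-b'|\leq3\theta|a_k-b|$ and $|a_k-b'|\leq|a_k-b|$. Since $b'$ is a
  candidate for $a_{k+1}$,
  \begin{align*}
    \E[\Gamma_k\mid a_k]\geq\Phi(b)-\Phi(a_k)-(3\theta M+\mu)|a_k-b|
    =I_{\mu'}(a_k).
  \end{align*}
  The lemma follows by averaging over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
  Let $t=\lceil(2Mn^2)^{1/J}\rceil$. From any initial profile, run $J$
  epochs with fees $0,\frac1{2J},\ldots,\frac{J-1}{2J}$. Initially
  $I_0\leq Mn$, so by Lemma~\ref{lem:epoch} the final profile satisfies
  $\E\,I_{1/2}\leq Mn/t^J\leq1/(2n)$. In an integral game, a profile with
  an unhappy player has $I_{1/2}\geq1/2$. Hence the final profile is an
  equilibrium with probability at least $1-1/n$. There are at most
  $Jt=O(n^{2/J})$ steps, and each involves only computations in balls of
  bounded size.
\end{proof}

\begin{remark}
  \label{rem:pnp}
  On an arbitrary graph, Lemma~\ref{lem:cells} holds with
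  $R=\lceil\theta^{-1}\log(2n/\theta)\rceil$, by a union bound over the
  $s_u$. Take $J=\lceil\log_2(2Mn^2)\rceil$, so that $t=2$. For fixed $M$
  this gives a procedure of radius $O(\log^3n)$, whose only expensive
  operation is the optimization inside a cell. If
  $\mathrm{P}=\mathrm{NP}$, then for the anti-coordination game this takes
  polynomial time. Thus the conclusion of Theorem~\ref{thm:main} implies
  $\mathrm{P}\neq\mathrm{NP}$.
\end{remark}

\appendix
\section{Simulating bounded systems by cuts.}
\label{sec:simulation}

We prove Proposition~\ref{prop:sim} by four local replacements. In each
of them, any prescribed positive bound on the regret of an old variable is
guaranteed by sufficiently small regrets of nearby new variables or, in
the last one, by the happiness of nearby players. The constants are chosen
in the order of the steps, starting from the bound $1/4$, and uniformly
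over the finite list of polynomials.

\subsection*{Step 1: Stretching.}
Let $D_0\geq2$ bound the degrees of the factor graph, and choose an integer
$\ell\geq1$ with $D_0^{1/\ell}\leq\gamma$. For each occurrence of a variable
$v$ in a term, add copies $v^1,\ldots,v^\ell$ of $v=v^0$, and let the term
read $v^\ell$ instead of $v$. Add the terms $-B(x_{v^{k-1}}-x_{v^k})^2$ for
$1\leq k\leq\ell$, where $B$ is a large constant.

Suppose that the regrets of $v$ and all its copies sum to at most
$\zeta\leq1$. Add up the corresponding inequalities, with the same $\sigma$
in each. This gives
\begin{align*}
  2B\sum(x_{v^{k-1}}-x_{v^k})^2
  +\sum_F\frac{\partial F}{\partial x_{v^\ell}}\,(\sigma-x_{v^\ell})\leq\zeta,
\end{align*}
where the first sum is over all the paths of $v$, and $F$ runs over the
original terms containing $v$, evaluated at the ends of their paths. The
second sum is bounded independently of $B$. So every copy of $v$ is within
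$O(B^{-1/2})$ of $x_v$.

Suppose that the same assumption holds for each variable that shares a term
with $v$. Replacing all copies by their originals then changes the second sum
by $O(B^{-1/2})$. Hence the regret of $v$ in the original system is at most
$\zeta+O(B^{-1/2})$.

\subsection*{Step 2: A quadratic form.}
The anti-coordination game is invariant under a global change of sign, so we
give each variable its own reference sign. Substitute $x_v=r_vy_v$, where
$y_v\in[-1,1]$ and $r_v\in\cube$. The \emph{signs} $r_v$ may take arbitrary
values in $\cube$, and we assume nothing about their regrets. The regret of
$y_v$ equals that of $x_v$.

All monomials now have even degree. The homogeneous polynomials of degree $k$
are spanned by the $k$th powers of linear forms. So, up to an additive
constant, each term is a sum of boundedly many expressions $g(S)$, where $g$ is
an even polynomial in one variable and $S$ is a linear form in the $y_v$ and
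$r_v$ of that term, with $|S|\leq1$.

Choose $A$ so that $\chi(t)=g(t)+At^2$ is convex on $[-2,2]$. For a small
$\zeta>0$, linear interpolation at symmetric knots $t_k$ gives an even function
\begin{align*}
  \psi(t)=\sum_ka_k|t-t_k|,\qquad a_k\geq0,
\end{align*}
which is within $\zeta$ of $\chi$ on $[-2,2]$, up to an additive constant. Let
$r$ be one of the signs of the term. Introduce new variables $z_k\in[-1,1]$, and
replace $g(S)$ by the quadratic form
\begin{align}
  \label{eq:quadratic}
  -AS^2+\sum_ka_kz_k(S-t_kr).
\end{align}

Since $\psi$ is even, $\psi(t)=\sum_ka_k|t-t_kr|$ for either value of $r$. The
regret of $z_k$ is $a_k\big(|S-t_kr|-z_k(S-t_kr)\big)$. Suppose that these
regrets sum to at most $\zeta$, and let $Z=\sum_ka_kz_k$. Then
\begin{align*}
  \psi(t)\geq\sum_ka_kz_k(t-t_kr)\geq\psi(S)-\zeta+Z(t-S),
\end{align*}
and so $\chi(t)\geq\chi(S)+Z(t-S)-3\zeta$ on $[-2,2]$. Taking
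$t=S\pm\sqrt\zeta$ shows that $Z=\chi'(S)+O(\sqrt\zeta)$. The derivative
of~\eqref{eq:quadratic} with respect to any $y_v$ is
$(Z-2AS)\,\partial S/\partial y_v$, and is therefore within $O(\sqrt\zeta)$ of
the derivative of $g(S)$. Thus the regret of $y_v$ changes by $O(\sqrt\zeta)$.

Renaming all the variables, including the signs, we have reached a system
\begin{align*}
  \Psi(y)=-\frac12\sum_{u,v}w_{uv}y_uy_v.
\end{align*}
The matrix $w$ is symmetric, has boundedly many nonzero entries in each row, and
takes values in a fixed finite set.

\subsection*{Step 3: Nonnegative weights.}
Replace each variable $u$ by two variables $x_{u^+},x_{u^-}\in[-1,1]$, and put
$y_u=(x_{u^+}-x_{u^-})/2$ and $m_u=(x_{u^+}+x_{u^-})/2$. If $u$ is a sign, we
require that $x_{u^+}=-x_{u^-}\in\cube$. For a large constant $B'$ let
\begin{align*}
  \Psi'=\Psi(y)-\frac12\sum_{u,v}|w_{uv}|m_um_v-B'\sum_um_u^2.
\end{align*}
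Since $|w_{uv}|\pm w_{uv}\geq0$, all the coefficients of $\Psi'$ as a form in $x$
are nonpositive. The derivative of $\Psi'$ in the direction that moves
$(x_{u^+},x_{u^-})$ to $(\sigma,-\sigma)$ is
\begin{align*}
  \frac{\partial\Psi}{\partial y_u}(\sigma-y_u)
  +m_u\sum_v|w_{uv}|m_v+2B'm_u^2
  \;\geq\;\frac{\partial\Psi}{\partial y_u}(\sigma-y_u)-O(1/B').
\end{align*}
So the regret of $u$ is at most the sum of the regrets of $u^+$ and $u^-$, plus
$O(1/B')$. After dividing by a constant and renaming, we may write
$\Psi'=-\frac12\sum_{u,v}w'_{uv}x_ux_v$, with $w'$ symmetric and
$w'_{uv}\in[0,1]$. Let $D$ bound the number of nonzero entries in a row of $w'$.

\subsection*{Step 4: Players.}
Replace each variable $u$ by a set $V_u$ of $K$ players, and let $x_u$ be their
average strategy. Whenever $w'_{uv}>0$, including the case $u=v$, join $V_u$ to
$V_v$ by a simple graph whose $K\times K$ adjacency matrix is within $\zeta K$ in
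operator norm of the matrix with all entries $w'_{uv}$. For any $\zeta>0$ and
large $K$ a random graph has this property, and we fix one such graph for each of
the finitely many cases.

Let $a_i$ be the strategy of a player $i\in V_u$, and let $s_i$ be the sum of the
strategies of her neighbors, divided by $K$. The root mean square over $V_u$ of
$s_i+\partial\Psi'/\partial x_u$ is at most $D\zeta$. If $i$ is happy, then
$(a_i-\sigma)s_i\leq0$ for both values of $\sigma$. Averaging over $V_u$, we see
that if all its players are happy then the regret of $u$ is at most $2D\zeta$.

It remains to enforce the requirement on signs. Choose $K'>DK$ with $K+K'$ odd.
For each sign $r$ add two sets $R^+$ and $R^-$ of $K'$ players each, and place
complete bipartite graphs between consecutive sets in the sequence
\begin{align*}
  V_{r^+},\quad R^+,\quad R^-,\quad V_{r^-}.
\end{align*}
This does not change the neighborhood of any player whose regret bound we use.
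Suppose that all the players in these four sets are happy. Those in $R^+$ have the
same neighborhood, of odd size, so they all play the same strategy $a$. Since
$K'>DK\geq K$, the players in $V_{r^+}$ and in $R^-$ play $-a$, and then those in
$V_{r^-}$ play $a$. Hence $x_{r^+}=-x_{r^-}\in\cube$.

\begin{proof}[Proof of Proposition~\ref{prop:sim}]
  The piece of an original variable $v$ consists of the players that arise from
  $y_v$ and $r_v$. The piece of an original term consists of all the other players
  that arise from this term and its paths. We pad the pieces to a common size with
  isolated players. Edges between different pieces come only from the first links
  of the paths, which do not depend on the polynomials of the original terms. This
  gives~(i) and~(ii).

  Given any profile, read $r_v$ as the strategy of a fixed player in $V_{r_v^+}$,
  read $y_v$ as in Steps 3 and 4, and let $x_v=r_vy_v$. Suppose that all players in
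  the pieces at distance at most $3$ from $v$ are happy. These pieces contain
  everything that arises from $v$, from the variables that share a term with it,
  and from all their terms and paths. So we may apply the four steps in reverse
  order, and conclude that the regret of $v$ is at most $1/4$. This is~(iii).

  Finally, Step 1 replaces each edge of the factor graph by a path of length
  $2\ell+1$. Each vertex of the stretched factor graph gives rise to boundedly many
  players, and adjacent players come from vertices at distance at most $2$. Hence
  the degrees are bounded, and a ball of radius $r$ contains
  $O(D_0^{r/\ell})=O(\gamma^r)$ players.
\end{proof}

\end{document}
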